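# A necessary and sufficient condition for uniqueness of bounded solutions of non-reflected and reflected BSDEs with quadratic growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the generators $g(y,z)$ for which a one-dimensional BSDE has a unique bounded solution for every bounded terminal value. The generator is Hölder continuous in $y$. In $z$ it obeys the usual local Lipschitz bound of the quadratic theory, relaxed by a Hölder term. Uniqueness holds if and only if $g$ satisfies a one-sided Osgood condition after changes of variable that may depend on the scale. It then implies comparison and uniform stability for all reflected BSDEs with one or two barriers.

The criterion can be made explicit. For $g=f(y)+k(z)$, the classical one-sided Osgood condition is necessary on compact sets. For $g=f(y)|z|^\alpha$ with $0<\alpha<2$ it is not, and uniqueness is decided by the $L^{2/\alpha}$ modulus of continuity of $f$.

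**Keywords:** Backward stochastic differential equation; Reflecting barrier; Uniqueness; Comparison theorem; One-sided Osgood condition

**MSC:** 60H10, 60H30

## 1. Introduction

Nonlinear backward stochastic differential equations (BSDEs) go back to Pardoux and Peng [18]. Equations reflected at one and at two barriers (RBSDEs and DRBSDEs) are due to El Karoui et al. [7] and to Cvitanić and Karatzas [6]. In all three papers the generator $g$ is Lipschitz continuous. In dimension one, existence needs much less: continuity and a growth bound suffice, by Lepeltier and San Martín [15] and Kobylanski [13].

Uniqueness has been approached through a long series of sufficient conditions. In the variable $y$, the Lipschitz condition was replaced by Mao's condition [16], by monotonicity (see [3]) and by the one-sided Osgood condition (see [8]). In the variable $z$, Jia [12] replaced it by uniform continuity. Fan [9], the starting point of the present work, proved comparison and uniqueness for $L^1$ solutions of BSDEs, RBSDEs and DRBSDEs under the one-sided Osgood condition in $y$, with uniform continuity and sub-linear growth in $z$. A recent survey is [10]. Generators such as $\sqrt y$ are treated in [11] for a restricted class of terminal values.

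A second group of results rests on a change of the unknown. Kobylanski [13], following the method of Barles and Murat [2] for elliptic equations, used one to prove comparison for quadratic BSDEs. Bahlali, Eddahbi and Ouknine [1] used one to treat $f(y)|z|^2$ with irregular $f$. All these conditions are only sufficient, and they leave open which generators actually have the uniqueness property.

We answer this question for bounded solutions and deterministic, time-independent generators satisfying assumptions (H1) and (H2) below. The change of variable with derivative $1/\sigma$ turns $g$ into
$$
g^\sigma(y,z):=\frac{g(y,\sigma(y)z)}{\sigma(y)}+\frac12\sigma'(y)|z|^2. \tag{1.1}
$$
On a compact interval, let $\lambda(r)\ge1$ be the best one-sided Lipschitz constant in $y$ that $g^\sigma$ can have, up to an error $r(1+|z|^2)$, when $\sigma$ ranges over a bounded family. We prove that uniqueness holds for all bounded terminal values exactly when, on each interval and for a large enough family,
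$$
\int_0^1\frac{{\rm d}r}{r\lambda(r)}=+\infty .
$$
Thus the two known methods, combined scale by scale, account for every case of uniqueness in this class.

The criterion has consequences in both directions:

- Uniqueness fails for $g=1+\sqrt{|y|}$, although the ordinary differential equation with this coefficient is uniquely solvable.
- Uniqueness holds for $g=\sqrt{y^+}\,|z|$, which violates the one-sided Osgood condition, and the exponent $1/2$ cannot be lowered.
- Uniqueness can be destroyed by adding a uniformly continuous function of $z$ to the generator.

The main work is the necessity. We read the equation forward in time and ask how fast two solutions can be brought together almost surely. This is a stochastic target problem in the sense of Soner and Touzi [19], and we use their dynamic programming argument. After a normalization, the boundary of the reachable set is concave, much as viable sets of BSDEs are convex [4]. Uniqueness forces this boundary to move slowly, and we show that its time average is the required function $\sigma$.

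Section 2 contains the notations, the assumptions and three lemmas. Section 3 proves a comparison theorem, studies the target problem and carries out the averaging. The criterion is Theorem 4.1 in Section 4. Section 5 removes the change of variable for sub-quadratic generators, and Section 6 gives examples and remarks.

## 2. Notations, definitions, assumptions and lemmas

### 2.1. Notations

Fix $T>0$. Let $B$ be a standard $d$-dimensional Brownian motion with completed natural filtration $(\mathcal F_t)$. All processes are progressively measurable, and integrands of ${\rm d}B$ are almost surely square integrable in time. We write $\langle z\rangle^2:=1+|z|^2$ and fix a unit vector $\mathbf e\in\mathbb R^d$. The constant $C$ may change from line to line.

A nonincreasing function $\lambda:(0,\infty)\to[1,\infty]$ is called an *Osgood rate* if $\int_0^1{\rm d}r/(r\lambda(r))=\infty$. An Osgood rate is finite everywhere.

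### 2.2. Definitions

Let $L\le U$ be continuous processes, where $L\equiv-\infty$ and $U\equiv+\infty$ are allowed.

**Definition 2.1.** A *bounded solution* of DRBSDE $(\xi,g,L,U)$ is a quadruple $(Y,Z,K,A)$, with $Y$ bounded and continuous, and $K,A$ continuous, nondecreasing and null at $0$, such that
$$
Y_t=\xi+\int_t^Tg(Y_s,Z_s)\,{\rm d}s+\int_t^T{\rm d}(K_s-A_s)-\int_t^TZ_s\cdot{\rm d}B_s,\qquad t\in[0,T],
$$
$$
L\le Y\le U,\qquad \int_0^T\mathbf 1_{\{Y>L\}}\,{\rm d}K=\int_0^T\mathbf 1_{\{Y<U\}}\,{\rm d}A=0,\qquad {\rm d}K\perp{\rm d}A .
$$
When both barriers are infinite, $K=A=0$ and we speak of BSDE $(\xi,g)$.

### 2.3. Assumptions

We use the following assumptions on $g:\mathbb R\times\mathbb R^d\to\mathbb R$.

**(H1)** For each compact interval $J$ there are $C>0$ and $\gamma\in(0,1]$ such that, for $y,y'\in J$ and $z,z'\in\mathbb R^d$,

- (i) $|g(y,z)-g(y',z)|\le C|y-y'|^\gamma\langle z\rangle^2$;
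- (ii) $|g(y,z)-g(y,z')|\le C|z-z'|^\gamma+C(1+|z|+|z'|)|z-z'|$.

**(H2)** $|g(y,0)|\le C(1+|y|)$ for all $y\in\mathbb R$.

It follows from (H1) that, for $y,y'\in J$ and $p,p'$ in a bounded subset of $\mathbb R$,
$$
|g(y,z)|\le C\langle z\rangle^2,\qquad |g(y,pz)-g(y',p'z)|\le C\big(|y-y'|+|p-p'|\big)^\gamma\langle z\rangle^2. \tag{2.1}
$$
Under (H1) and (H2), $g$ is continuous and $|g(y,z)|\le C(1+|y|)+c(|y|)|z|^2$ for a continuous increasing function $c$. For such generators, BSDE $(\xi,g)$ has a bounded solution whenever $\xi$ is bounded [13, Theorem 2.3].

For $R>0$ and $M\ge1$, put
$$
\Sigma_{R,M}:=\{\sigma\in C^1([-R,R]):\ 1/M\le\sigma\le M,\ |\sigma'|\le M\}.
$$
Let $\lambda_{R,M}(r)$ be the infimum of those $\lambda\ge1$ for which some $\sigma\in\Sigma_{R,M}$ satisfies
$$
g^\sigma(v,z)-g^\sigma(u,z)\le\lambda(v-u)+r\langle z\rangle^2,\qquad -R\le u\le v\le R,\ \ z\in\mathbb R^d, \tag{2.2}
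$$
with $\inf\emptyset=\infty$. Our criterion is the following.

**(O)** For each $R>0$ there is $M\ge1$ such that $\lambda_{R,M}$ is an Osgood rate.

### 2.4. Lemmas

**Lemma 2.2.** *Let $\lambda:(0,\infty)\to[1,\infty]$ be nonincreasing, and let $c,\beta>0$ and $q\in(0,1)$. Then $\lambda$ is an Osgood rate iff $r\mapsto\lambda(cr^\beta)$ is one, iff $\sum_n1/\lambda(cq^n)=\infty$.*

*Proof.* Substitute $s=cr^\beta$ for the first equivalence. For the second, use the monotonicity of $\lambda$ on each interval $[cq^{n+1},cq^n]$. ∎

**Lemma 2.3.** *Let $\sigma>0$ be of class $C^1$ on an interval, and let $S'=1/\sigma$.*

*(i) If $Y$ stays in this interval and ${\rm d}Y=-g(Y,Z)\,{\rm d}t-{\rm d}(K-A)+Z\cdot{\rm d}B$, then, with $\zeta:=Z/\sigma(Y)$,*
$$
{\rm d}S(Y)=-g^\sigma(Y,\zeta)\,{\rm d}t-\sigma(Y)^{-1}{\rm d}(K-A)+\zeta\cdot{\rm d}B .
$$

*(ii) Define $\hat g(S(y),z):=g^\sigma(y,z)$. For each positive $\hat\sigma\in C^1$, we have $\hat g^{\hat\sigma}(S(y),z)=g^{\sigma\cdot(\hat\sigma\circ S)}(y,z)$.*

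*Proof.* Claim (i) is Itô's formula with $S''=-\sigma'/\sigma^2$. Claim (ii) follows from (1.1) and the identity $(\sigma\cdot\hat\sigma\circ S)'=\sigma'\cdot\hat\sigma\circ S+\hat\sigma'\circ S$. ∎

**Lemma 2.4.** *Let $g$ be continuous, with $|g|\le C\langle z\rangle^2$ on $\mathbb R\times\mathbb R^d$. Fix $x\in\mathbb R$ and an integrand $Z$. The forward equation*
$$
X_t=x-\int_0^tg(X_s,Z_s)\,{\rm d}s+\int_0^tZ_s\cdot{\rm d}B_s \tag{2.3}
$$
*has adapted continuous solutions $\overline X$ and $\underline X$ with the following property. Let $V$ be nonnegative, nondecreasing and right-continuous. If $X$ satisfies (2.3) with $-V_t$ added to the right side, then $X\le\overline X$. If $X$ satisfies it with $+V_t$ added, then $X\ge\underline X$. Up to any stopping time, $\overline X$ and $\underline X$ depend only on $Z$ up to that time.*

*Proof.* The functions $g_n(y,z):=\inf_u\{g(u,z)+n\langle z\rangle^2|y-u|\}$ increase to $g$, locally uniformly in $y$. Picard iteration gives a unique adapted solution $X^n$ of (2.3) with $g_n$ in place of $g$.

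Let $X$ satisfy (2.3) with $-V$ added. The difference $X-X^n$ is nonpositive at time $0$, and ${\rm d}(X-X^n)\le n\langle Z\rangle^2|X-X^n|\,{\rm d}t$. Gronwall's lemma gives $X\le X^n$. In the same way $X^{n+1}\le X^n$. By dominated convergence, $\overline X:=\lim_nX^n$ solves (2.3). The construction of $\underline X$ is symmetric. ∎

## 3. Comparison theorem, target problem and averaging

### 3.1. Comparison theorem

**Proposition 3.1 (Comparison and stability).** *Assume (H1) and (O). For all $R,\varepsilon>0$ there is $\delta>0$ with the following property. Let $(Y^i,Z^i,K^i,A^i)$ solve DRBSDE $(\xi^i,g,L^i,U^i)$ with $|Y^i|\le R$, for $i=1,2$. If*
$$
\xi^1\le\xi^2+\delta,\qquad L^1\le L^2+\delta,\qquad U^1\le U^2+\delta,
$$
*then $Y^1\le Y^2+\varepsilon$ on $[0,T]$.*

*Proof.* Take $M$ from (O), and take $\gamma$ from (H1) on $[-R,R]$. Put $\kappa:=M(M+2)$. The functions $g^\sigma$, $\sigma\in\Sigma_{R,M}$, satisfy (H1)(ii) and $|g^\sigma|\le C\langle z\rangle^2$ with a common constant.

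We have $x^\gamma\le r+r^{1-2/\gamma}x^2$ for all $x\ge0$ and $r>0$. Hence there is $C_1=C_1(g,R,M)$ such that
$$
|g^\sigma(y,(1+p)z)-g^\sigma(y,z)|+|p\,g^\sigma(y',z)|\le C_1r+C_1|p||z|^2 \tag{3.1}
$$
whenever $|y|,|y'|\le R$, $r\le1/2$ and $|p|\le r^{2/\gamma-1}$. Put $N:=C_1+2$ and $c:=1/(\kappa+N)$.

**Step 1.** We show that there is $r_0=r_0(g,R,M)>0$ with the following property. Let $r\le r_0$, and let (2.2) hold for some $\sigma\in\Sigma_{R,M}$ and $\lambda\ge1$, with $\eta:=r^{2/\gamma}$ in place of $r$. Assume $L^1\le L^2+r$, $U^1\le U^2+r$, and $Y^1_{t_1}\le Y^2_{t_1}+r$ at a deterministic time $t_1$. Then
$$
Y^1\le Y^2+\kappa r\quad\text{on }I:=[(t_1-c/\lambda)^+,t_1]. \tag{3.2}
$$

Let $S(y):=\int_{-R}^y{\rm d}u/\sigma(u)$, $W^i:=S(Y^i)$ and $\zeta^i:=Z^i/\sigma(Y^i)$. Define $\psi$ on $[0,S(R)]\subset[0,2RM]$ by
$$
\psi'(w)=-\eta(e^{2Nw}-1),\qquad\psi(S(R))=0 .
$$
Then $\frac12\psi''=-N(|\psi'|+\eta)$. If $r_0\le 1/2$ is small enough, we also have $|\psi'|\le r^{2/\gamma-1}$ and $0\le\psi\le r$. On $I$ put
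$$
\theta(t):=Mr+\lambda r(t_1-t)/c\in[Mr,(M+1)r],\qquad D:=W^1-W^2-\psi(W^2)-\theta .
$$
Then $D_{t_1}\le0$. Write $p:=\psi'(W^2)$ and $\nu:=\zeta^1-(1+p)\zeta^2$.

On $\{D>0\}$ we have $r<Y^1-Y^2\le MD+\kappa r$. In particular $Y^1>L^1$ and $Y^2<U^2$ there, so ${\rm d}K^1$ and ${\rm d}A^2$ do not charge this set. Since $1+p>0$, Lemma 2.3 gives ${\rm d}D\ge-b\,{\rm d}t+\nu\cdot{\rm d}B$ on $\{D>0\}$, where
$$
b:=g^\sigma(Y^1,\zeta^1)-(1+p)g^\sigma(Y^2,\zeta^2)-N(|p|+\eta)|\zeta^2|^2-\lambda r/c .
$$
By (H1)(ii) and Young's inequality,
$$
g^\sigma(Y^1,\zeta^1)-g^\sigma(Y^1,(1+p)\zeta^2)\le\eta\langle\zeta^2\rangle^2+C_\eta|\nu|^2 .
$$
Adding (3.1) and (2.2), we see that the terms in $|\zeta^2|^2$ are absorbed by the choice of $N$. Therefore, on $\{D>0\}$,
$$
b\le\lambda(MD+\kappa r)+Nr-\lambda r/c+C_\eta|\nu|^2\le\lambda MD+C_\eta|\nu|^2 .
$$
Note that $D\le2RM$, and choose $m\ge3$ with $m-1\ge4RMC_\eta$. By Itô's formula, $e^{m\lambda Mt}(D_t^+)^m$ is a bounded local submartingale on $I$. It vanishes at $t_1$, so $D\le0$ on $I$. This gives (3.2).

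**Step 2.** Let $r_j:=\kappa^{-j}$ and $\lambda_j:=2\lambda_{R,M}(r_j^{2/\gamma})$ for $j\ge1$. By Lemma 2.2, $\sum_j1/\lambda_j=\infty$. Choose $j_0$ with $r_{j_0}\le r_0\wedge(\varepsilon/\kappa)$, and then $j_1$ with $\sum_{j=j_0}^{j_1}c/\lambda_j\ge T$. Put $\delta:=r_{j_1}$.

Starting from $t_1=T$, apply Step 1 successively with $r=r_{j_1},r_{j_1-1},\dots,r_{j_0}$. The intervals obtained cover $[0,T]$, and $Y^1\le Y^2+\varepsilon$ on each of them. ∎

### 3.2. A stochastic target problem

In the rest of this section, $J=[a,b]$ is a compact interval and $g:J\times\mathbb R^d\to\mathbb R$ satisfies (H1) on $J$. We extend $g$ by $g(y,z):=g((y\vee a)\wedge b,z)$, so that Lemma 2.4 applies. We also impose a normalization.

**(N)** There is a sequence $\ell_j\to\infty$ such that, for all $y\in J$ and $p\ge0$,
$$
\lim_{j\to\infty}\frac1{\ell_j}\int_0^{\ell_j}e^{-2s}g(y,pe^s\mathbf e)\,{\rm d}s=0 .
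$$

This holds if $g=o(|z|^2)$. In Section 4 we will see that it can always be achieved by a change of variable.

A *collision in $J$* consists of a stopping time $\theta\le T$ and two $J$-valued solutions $X,X'$ of (2.3) on $[0,\theta]$, each with its own initial value and integrand, such that $X_0<X'_0$ and $X_\theta=X'_\theta$ almost surely.

Let $y_*$ be the midpoint of $J$. Put $\chi(y):=2\,{\rm dist}(y,\{a,b\})/(b-a)$ and $\varepsilon_n:=2^{-n}$.

**Proposition 3.2 (Target problem).** *Assume that there is no collision in $J$. Then there are functions $h_n:(0,T)\times(a,b)\to\mathbb R_+$ and numbers $\tau_n\in[0,T]$, defined for all large $n$, such that $\sum_n\tau_n=\infty$ and:*

*(i) $h_n$ is lower semicontinuous, nondecreasing in $t$ and concave in $y$;*

*(ii) $\varepsilon_n\chi(y)\le h_n(t,y)\le4\varepsilon_n$ for $t<\tau_n$;*

*(iii) if a smooth function $\varphi$ touches $h_n$ locally from below at a point $(t,y)$ with $y+h_n(t,y)<b$, then at this point, for all $z\in\mathbb R^d$,*
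$$
\varphi_t\ge\tfrac12|z|^2\varphi_{yy}+g\big(y+\varphi,(1+\varphi_y)z\big)-(1+\varphi_y)g(y,z). \tag{3.3}
$$

*Proof.* **Step 1.** We define $h_n$. A *pair* issued from $(x,x')\in J^2$ consists of a stopping time $\vartheta$ and two $J$-valued processes on $[0,\vartheta]$ of the form
$$
X_t=x-\int_0^tg(X,Z)\,{\rm d}s+\int_0^tZ\cdot{\rm d}B-V_t,\qquad
X'_t=x'-\int_0^tg(X',Z')\,{\rm d}s+\int_0^tZ'\cdot{\rm d}B+V'_t .
$$
Here $V,V'$ are nonnegative, nondecreasing and right-continuous. The pair *reaches level $n$* if $X'_\vartheta\le X_\vartheta+\varepsilon_n\chi(X_\vartheta)$ almost surely.

Call $(t,x,x')$ *$n$-good* if some pair issued from $(x,x')$ reaches level $n$ with $\vartheta\le t$. Since $V_0$ and $V_0'$ may be positive, a good triple remains good when $t$ or $x$ is increased or $x'$ is decreased. For $\varepsilon_n\le(b-a)/4$, define
$$
\Phi_n(t,y):=\sup\{x':\ (s,x,x')\text{ is $n$-good for some }s<t,\ x<y\},\qquad h_n(t,y):=\Phi_n(t,y)-y .
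$$
The function $\Phi_n$ is lower semicontinuous and nondecreasing in both variables. Pairs with $\vartheta=0$ show that $y+\varepsilon_n\chi(y)\le\Phi_n(t,y)\le b$.

We will use the following *prolongation property*. Consider a pair and an $\mathcal F_\vartheta$-measurable variable $\varrho\in(0,T)$. Suppose that, almost surely,
$$
X'_\vartheta\le X_\vartheta,\qquad\text{or}\qquad X_\vartheta\in(a,b)\ \text{ and }\ X'_\vartheta<\Phi_n(\varrho,X_\vartheta).
$$
Then the pair can be prolonged so that it reaches level $n$ by time $\vartheta+\varrho$.

Indeed, in the first case we stop. Otherwise there is an $n$-good rational triple $(s,x,x')$ with $s<\varrho$, $x<X_\vartheta$ and $x'>X'_\vartheta$. We take the first one in a fixed enumeration, and jump to $(x,x')$ by increasing $V$ and $V'$. We then run a fixed pair associated with this triple, driven by the Brownian motion $B_{\vartheta+\cdot}-B_\vartheta$.

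**Step 2.** We prove (iii). Suppose that (3.3) fails at $(t_0,y_0)$ for some $z$. Put
$$
\phi(t,y):=y+\varphi(t,y)-(t-t_0)^2-(y-y_0)^4 .
$$
There are a closed rectangle $\mathcal Q\subset(0,T)\times(a,b)$ centred at $(t_0,y_0)$ and a number $\eta>0$ such that $\phi+\eta<\Phi_n$ on $\partial\mathcal Q$, while on $\mathcal Q$ we have $\phi+\eta\in J$ and
$$
\phi_t\le\tfrac12|z|^2\phi_{yy}+g(\phi+\eta,\phi_yz)-\phi_yg(y,z). \tag{3.4}
$$
Choose an interior point $(t_1,y_1)$ of $\mathcal Q$ with $t_1<t_0$, $y_1<y_0$ and $\phi(t_1,y_1)+\eta>\Phi_n(t_0,y_0)$.

Let $X$ solve (2.3) with $x=y_1$ and $Z\equiv z$. Let $\vartheta$ be the first time $s$ at which $(t_1-s,X_s)\in\partial\mathcal Q$, and put $X'_s:=\phi(t_1-s,X_s)+\eta$. By Itô's formula and (3.4), $(X,X')$ is a pair with $Z'=\phi_yz$.

Since $X'_\vartheta<\Phi_n(t_1-\vartheta,X_\vartheta)$, the prolongation property shows that $(t_1,y_1,\phi(t_1,y_1)+\eta)$ is $n$-good. This contradicts the definition of $\Phi_n(t_0,y_0)$.

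**Step 3.** We prove concavity. Let a smooth function $\phi$ touch $\Phi_n$ from below at some point. We claim that $\phi_{yy}\le0$ there.

If $\Phi_n=b$ at that point, then $\phi$ has a local maximum and the claim is clear. Otherwise (3.3) applies to $\varphi=\phi-y$, and $\phi_y\ge0$ because $\Phi_n$ is nondecreasing in $y$. Take $z=e^s\mathbf e$ in (3.3), multiply by $e^{-2s}$ and average over $s\in[0,\ell_j]$. By (N), the limit is $0\ge\frac12\phi_{yy}$.

Suppose now that $\Phi_n(t_0,\cdot)$ is not concave. Then there are $y_1<y_2<y_3$ and a quadratic polynomial $P$ with $P''>0$ such that $\Phi_n(t_0,\cdot)-P$ vanishes at $y_1$ and $y_3$ and is negative at $y_2$. Minimize
$$
\Phi_n(t,y)-P(y)+k(t-t_0)^2
$$
over $y\in[y_1,y_3]$ and $t$ in a compact neighbourhood of $t_0$. By lower semicontinuity, the minimum is attained at an interior point when $k$ is large. The claim then gives $P''\le0$, a contradiction. This proves (i).

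Define
$$
\tau_n:=\sup\{t\in(0,T):h_n(t,y_*)\le2\varepsilon_n\},\qquad\sup\emptyset:=0 .
$$
A nonnegative concave function $h$ on $(a,b)$ satisfies
$$
h(y_*)\chi\le h\le2h(y_*). \tag{3.5}
$$
This gives the upper bound in (ii). The lower bound was obtained in Step 1.

**Step 4.** We show that $\sum_n\tau_n=\infty$. Suppose not. Put $t_n:=\tau_n+2^{-n}$, and choose $n_0$ so large that $\sum_{n>n_0}t_n<T$. By (3.5),
$$
h_n(t_n,y)>2\varepsilon_n\chi(y)=\varepsilon_{n-1}\chi(y),\qquad y\in(a,b),\ n>n_0 .
$$
Also $\chi(a)=\chi(b)=0$. Hence a pair that reaches level $n-1$ can be prolonged to reach level $n$ within an additional time $t_n$.

Start from $(y_*,y_*+\varepsilon_{n_0})$. We obtain pairs reaching every level $n\ge n_0$, with final times $\vartheta_n\uparrow\vartheta_\infty<T$ and with integrands $Z,Z'$ that are consistent in $n$.

By Lemma 2.4 there are solutions $\overline X$ and $\underline X'$ of (2.3) on $\bigcup_n[0,\vartheta_n]$, with the same initial values and integrands, such that $X\le\overline X$ and $\underline X'\le X'$ for each of these pairs. Let $\theta$ be the minimum of $\vartheta_\infty$ and the first meeting time of $\overline X$ and $\underline X'$. Then
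$$
a\le\overline X\le\underline X'\le b\quad\text{on }[0,\theta\wedge\vartheta_n].
$$
Apply Itô's formula to $e^{k\overline X}$ and $e^{k\underline X'}$, with $k$ large in terms of the constant in (2.1). This bounds $\mathbb E\int_0^{\theta\wedge\vartheta_n}(|Z|^2+|Z'|^2)\,{\rm d}t$ independently of $n$. So both solutions extend continuously to $[0,\theta]$.

If they have not met by time $\vartheta_n$, then $0<\underline X'_{\vartheta_n}-\overline X_{\vartheta_n}\le\varepsilon_n$. Therefore they coincide at $\theta$. This is a collision in $J$, contrary to the assumption. ∎

### 3.3. Averaging

The generator need not be differentiable, so (3.3) cannot be linearized pointwise. We linearize it after integrating in $t$, in $y$ and in the length of $z$.

**Proposition 3.3 (Averaging).** *Assume that there is no collision in $J$, and let $J'\subset(a,b)$ be a compact interval. Let $\tau_n$ be as in Proposition 3.2, and put $\gamma_0:=\gamma^2/3$. There are constants $C,M$ such that, for each large $n$ with $\tau_n>0$, some concave $\sigma_n\in C^1(J')$ satisfies $1/M\le\sigma_n\le M$, $|\sigma_n'|\le M$ and*
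$$
g^{\sigma_n}(v,z)-g^{\sigma_n}(u,z)\le\frac C{\tau_n}(v-u)+C2^{-\gamma_0n}\langle z\rangle^2 \tag{3.6}
$$
*for all $u\le v$ in $J'$ and $z\in\mathbb R^d$.*

*Proof.* Write $\varepsilon:=\varepsilon_n$, $\tau:=\tau_n$ and $I:=[\tau/3,2\tau/3]$. In this proof a bar denotes the average over $t\in I$. Fix a compact interval $J''\subset(a,b)$ whose interior contains $J'$. For large $n$, all points used below lie in a fixed compact subset of $(a,b)$. Constants depend only on $g$ and on these intervals.

**Step 1.** We regularize in time by the usual inf-convolution (see [5]). For $t\in I$ and $y\in(a,b)$, let
$$
h(t,y):=\min_{\tau/4\le s\le3\tau/4}\big\{h_n(s,y)+(t-s)^2/\kappa\big\},
$$
where $\kappa>0$ is small. Then $\varepsilon\chi\le h\le4\varepsilon$, the function $h$ is concave in $y$, and $h-t^2/\kappa$ is jointly concave. In particular $|h_y|\le C\varepsilon$ near $J''$.

A minimizer $s$ satisfies $|t-s|\le\delta:=2\sqrt{\kappa\varepsilon}$, so it is interior for small $\kappa$. By monotonicity in time,
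$$
0\le h(t,y)-h_n(s,y)\le e(t,y):=h_n(t,y)-h_n(t-\delta,y),\qquad\int_Ie(t,y)\,{\rm d}t\le4\varepsilon\delta .
$$

If a smooth function touches $h$ from below at $(t,y)$, then its translate in time, minus a constant, touches $h_n$ from below at $(s,y)$. By Aleksandrov's theorem [5, Theorem A.2], the semiconcave function $h$ is twice differentiable almost everywhere. So (3.3) and (H1)(i) give, almost everywhere on $I\times J''$ and for all $z$,
$$
g\big(y+h,(1+h_y)z\big)-(1+h_y)g(y,z)+\tfrac12|z|^2h_{yy}\le h_t+Ce^\gamma\langle z\rangle^2. \tag{3.7}
$$
We fix $\kappa$ so small that $\int_{J''}\overline{e^\gamma}\,{\rm d}y\le\varepsilon^2$.

**Step 2.** We define the change of variable by
$$
\sigma:=\overline h/\varepsilon .
$$
This function is concave, $\chi\le\sigma\le4$, and $|\sigma'|\le C$ near $J''$. From now on $\sigma'$ and $h_y$ denote right derivatives, so that $\overline{h_y}=\varepsilon\sigma'$. The choice of $\sigma$ gives the key identity
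$$
\overline{h_y-h\sigma'/\sigma}=0. \tag{3.8}
$$

Put
$$
q(t,y):=\frac{(1+h_y)\,\sigma(y)}{\sigma(y+h)}=1+h_y-\frac{\sigma(y+h)-\sigma(y)}{\sigma(y)}+O(\varepsilon^2).
$$
By concavity,
$$
|\sigma(y+h)-\sigma(y)-h\sigma'(y)|\le4\varepsilon\big(\sigma'(y)-\sigma'(y+4\varepsilon)\big).
$$
The right side has integral $O(\varepsilon^2)$ over $J''$. Hence (3.8) yields
$$
|q-1|\le C\varepsilon,\qquad\int_{J''}\big|\,\overline{q-1}\,\big|\,{\rm d}y\le C\varepsilon^2. \tag{3.9}
$$

**Step 3.** We average over the length of $z$. Let $\ell:=\varepsilon^{\gamma/3}$. Let $\mu$ be a smooth probability density supported in $[1-\ell,1+\ell]$, with $|\mu^{(j)}|\le C\ell^{-1-j}$ for $j\le2$. Put $m_2:=\int\theta^2\mu(\theta)\,{\rm d}\theta$. Fix $\zeta\in\mathbb R^d$, write $N:=\langle\zeta\rangle^2$, and define for $p\in[1/2,2]$
$$
k(y,p):=\int\frac{g(y,\sigma(y)p\theta\zeta)}{\sigma(y)}\,\mu(\theta)\,{\rm d}\theta,\qquad k(y):=k(y,1).
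$$
After the substitution $\theta\mapsto\theta/p$, derivatives in $p$ fall on the kernel. Thus (2.1) gives, for $j\le2$,
$$
|\partial_p^jk|\le CN\ell^{-j},\qquad|\partial_p^jk(y,p)-\partial_p^jk(y',p)|\le CN\ell^{-j}|y-y'|^\gamma. \tag{3.10}
$$

Take $z=\sigma(y)\theta\zeta$ in (3.7), integrate against $\mu$, and divide by $\sigma(y)\sigma(y+h)$. We obtain
$$
\frac{k(y+h,q)-q\,k(y)}{\sigma(y)}+\frac{m_2|\zeta|^2}2\,\frac{\sigma(y)}{\sigma(y+h)}\,h_{yy}\le\frac{h_t}{\sigma(y)\sigma(y+h)}+CNe^\gamma. \tag{3.11}
$$

**Step 4.** We integrate (3.11) over $[u,v]\subset J''$ and average over $I$.

For fixed $y$, the function $h_t/\sigma(y+h)$ is the time derivative of $\int_0^h{\rm d}s/\sigma(y+s)$, and this integral is $O(\varepsilon)$. So the right side of (3.11) contributes at most
$$
C\varepsilon(v-u)/\tau+CN\varepsilon^2. \tag{3.12}
$$

Next, since $h$ is concave in $y$, for almost every $t$ we have
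$$
\int_u^vh_{yy}\,{\rm d}y\ge h_y(t,v)-h_y(t,u),\qquad \int_u^v|h_{yy}|\,{\rm d}y\le C\varepsilon .
$$
Moreover $\sigma(y)/\sigma(y+h)=1+O(\varepsilon)$. So the second term on the left of (3.11) contributes at least
$$
\tfrac12\varepsilon m_2|\zeta|^2\big(\sigma'(v)-\sigma'(u)\big)-CN\varepsilon^2. \tag{3.13}
$$

For the first term, Taylor's formula with (3.9) and (3.10) gives
$$
k(y+h,q)-q\,k(y)=k(y+h)-k(y)+(q-1)\big(\partial_pk(y,1)-k(y)\big)+O(N\varepsilon^{1+\gamma}\ell^{-2}).
$$
The coefficient of $q-1$ does not depend on $t$. By (3.9), this term therefore contributes $O(N\varepsilon^2/\ell)$.

It remains to treat $k(y+h)-k(y)$. For fixed $t$, let $P(y):=\int_y^{y+h(t,y)}k(s)\,{\rm d}s$. Then $P$ is Lipschitz, and
$$
P'=(1+h_y)k(y+h)-k(y)\ \text{ a.e.},\qquad P=hk+O(N\varepsilon^{1+\gamma}).
$$
Integration by parts gives
$$
\begin{aligned}
\int_u^v\frac{k(y+h)-k(y)}{\sigma}\,{\rm d}y
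&=\Big[\frac P\sigma\Big]_u^v+\int_u^v\Big(\frac{P\sigma'}{\sigma^2}-\frac{h_y\,k(y+h)}\sigma\Big){\rm d}y\\
&=\Big[\frac{hk}\sigma\Big]_u^v+\int_u^v\frac k\sigma\Big(\frac{h\sigma'}\sigma-h_y\Big){\rm d}y+O(N\varepsilon^{1+\gamma}).
\end{aligned}
$$
By (3.8), the last integral has time average zero. Since $\overline h=\varepsilon\sigma$, the first term of (3.11) contributes
$$
\varepsilon\big(k(v)-k(u)\big)+O(N\varepsilon^{1+\gamma}\ell^{-2}). \tag{3.14}
$$

Now combine (3.12)–(3.14) and divide by $\varepsilon$. We have $\varepsilon^\gamma\ell^{-2}=\ell$ and $|m_2-1|\le3\ell$. By (2.1), $|k(y)-g(y,\sigma\zeta)/\sigma|\le CN\ell^\gamma$. Hence
$$
g^\sigma(v,\zeta)-g^\sigma(u,\zeta)\le\frac C\tau(v-u)+C\ell^\gamma\langle\zeta\rangle^2,\qquad u\le v\text{ in }J''. \tag{3.15}
$$

**Step 5.** Finally, put $\sigma_n(y):=\ell^{-1}\int_0^\ell\sigma(y+s)\,{\rm d}s$ for $y\in J'$. This function is concave, of class $C^1$, and has the required bounds. By (2.1),
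$$
g^{\sigma_n}(y,\zeta)=\frac1\ell\int_0^\ell g^\sigma(y+s,\zeta)\,{\rm d}s+O\big(\ell^\gamma\langle\zeta\rangle^2\big).
$$
Average (3.15) over the pairs $(u+s,v+s)$, $0\le s\le\ell$. Since $\ell^\gamma=2^{-\gamma_0n}$, we get (3.6). ∎

## 4. Uniqueness for bounded solutions of BSDEs and DRBSDEs with quadratic growth

We can now prove the main result.

**Theorem 4.1.** *Let $g$ satisfy (H1) and (H2). The following statements are equivalent.*

*(a) For every bounded $\mathcal F_T$-measurable $\xi$, BSDE $(\xi,g)$ has a unique bounded solution.*

*(b) The comparison and stability property of Proposition 3.1 holds for DRBSDEs with generator $g$.*

*(c) The generator $g$ satisfies (O).*

*In this case every DRBSDE $(\xi,g,L,U)$ has at most one bounded solution, and $Y$ is nondecreasing in $(\xi,L,U)$.*

*Proof.* Proposition 3.1 shows that (c) implies (b).

Assume (b). Letting $\varepsilon\to0$ gives the monotonicity of $Y$ in the data, and hence its uniqueness. The semimartingale decomposition of $Y$ determines $Z$ and $K-A$, and the condition ${\rm d}K\perp{\rm d}A$ then determines $K$ and $A$. Together with the existence result recalled in Section 2.3, this proves (a) and the last assertion.

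It remains to show that (a) implies (c).

**Step 1.** There is no collision for $g$ in any compact interval. Suppose that $(X,X',\theta)$ is one. Continue both processes on $[\theta,T]$ with zero integrand, by the maximal solution of $\dot y=-g(y,0)$ issued from $X_\theta$. This solution is a monotone, hence measurable, function of its initial value. It is bounded by (H2). We obtain two bounded solutions of BSDE $(X_T,g)$ with different initial values, contrary to (a).

**Step 2.** We normalize $g$. By (H1), the functions
$$
y\mapsto\frac1\ell\int_0^\ell e^{-2s}g(y,e^s\mathbf e)\,{\rm d}s,\qquad\ell\ge1,
$$
are uniformly bounded and uniformly Hölder continuous on compact sets. Along some sequence $\ell_j\to\infty$, they converge locally uniformly to a locally Hölder function $Q$. For $p>0$, a translation of $s$ by $\ln p$ gives
$$
\lim_{j\to\infty}\frac1{\ell_j}\int_0^{\ell_j}e^{-2s}g(y,pe^s\mathbf e)\,{\rm d}s=p^2Q(y),
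$$
and this is also true for $p=0$. Put
$$
\sigma_0(y):=\exp\Big(-2\int_0^yQ(u)\,{\rm d}u\Big),\qquad S(y):=\int_0^y\frac{{\rm d}u}{\sigma_0(u)},\qquad\hat g(S(y),z):=g^{\sigma_0}(y,z).
$$
Since $\sigma_0'$ is locally Hölder continuous, (2.1) shows that $\hat g$ satisfies (H1) on compact subintervals of $S(\mathbb R)$. For $\hat g$, the limit above equals $p^2(\sigma_0Q+\frac12\sigma_0')=0$, so $\hat g$ satisfies (N). By Itô's formula, $S^{-1}$ would map a collision for $\hat g$ to a collision for $g$. Hence there is none.

**Step 3.** Fix $R>0$. Apply Proposition 3.3 to $\hat g$, with $J=S([-R-1,R+1])$ and $J'=S([-R,R])$. Let $\hat\sigma_n$ be the resulting functions. The functions $\sigma_0\cdot(\hat\sigma_n\circ S)$ all lie in one set $\Sigma_{R,M}$. By Lemma 2.3(ii) and (3.6), for all large $n$,
$$
\frac1{\lambda_{R,M}(C2^{-\gamma_0n})}\ge\frac{\tau_n}C .
$$
Since $\sum_n\tau_n=\infty$, Lemma 2.2 gives (O). ∎

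We next locate the classical condition within this criterion. Say that $g$ is *locally one-sided Osgood* if for each $R$ there is a nondecreasing concave function $\rho$, with $\rho(0)=0$, $\rho>0$ on $(0,\infty)$ and $\int_{0+}{\rm d}s/\rho(s)=\infty$, such that
$$
g(v,z)-g(u,z)\le\rho(v-u),\qquad-R\le u\le v\le R,\ \ z\in\mathbb R^d .
$$
This is the local form of the assumption on $y$ used for uniqueness in [9].

**Corollary 4.2.** *Let $g$ satisfy (H1) and (H2).*

*(i) If $g$ is locally one-sided Osgood, then (a)–(c) hold.*

*(ii) If (a) holds, then $g(\cdot,0)$ is locally one-sided Osgood.*

*(iii) If $g=f(y)+k(z)$ or $g=f(y)+k(y)|z|^2$, then (a) holds iff $f$ is locally one-sided Osgood.*

*Proof.* (i) Let $0<s\le1$. The increment $g(v,z)-g(u,z)$ is at most $Cs^\gamma\langle z\rangle^2$ if $v-u\le s$. Otherwise it is at most $(v-u)\rho(s)/s$, by concavity. Taking $\sigma\equiv1$, we get $\lambda_{R,1}(Cs^\gamma)\le C\rho(s)/s$. Lemma 2.2 gives (O).

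(ii) Take $z=0$ in (2.2) and multiply by $\sigma(v)$. This gives, for every $r>0$,
$$
g(v,0)-g(u,0)\le C\big(\lambda_{R,M}(r)(v-u)+r\big).
$$
The function $\rho(s):=C\inf_{r>0}(\lambda_{R,M}(r)s+r)$ is concave and nondecreasing, with $\rho(0)=0$ and $Cs\le\rho(s)\le2Cs\lambda_{R,M}(s)$. So it has the required properties.

(iii) Necessity follows from (ii). For $f(y)+k(z)$, sufficiency follows from (i). For $f(y)+k(y)|z|^2$, take $\sigma=\exp(-2\int_0^yk)$. Then $g^\sigma=f/\sigma$ is locally Hölder continuous and locally one-sided Osgood, and the proof of (i) applies with this $\sigma$. ∎

## 5. Uniqueness for bounded solutions of BSDEs and DRBSDEs with sub-quadratic growth

In this section we eliminate $\sigma$ from the criterion, under one more assumption.

**(H3)** For each $R$ there is $C$ such that $|g(y,pz)-g(y,p'z)|\le C|p-p'|\langle z\rangle^2$ for $|y|\le R$, $z\in\mathbb R^d$ and $p,p'\in[1/2,2]$.

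This is automatic when (H1)(ii) holds without its Hölder term. It also holds for $f(y)|z|^\alpha$ with $0<\alpha\le2$.

For $R,c>0$, let $\Lambda_{R,c}(r)$ be the infimum of those $\lambda\ge1$ for which some continuous nondecreasing function $F$, with $F(R)-F(-R)\le c$, satisfies
$$
g(v,z)-g(u,z)\le\lambda(v-u)+\big(F(v)-F(u)\big)|z|^2+r\langle z\rangle^2 \tag{5.1}
$$
for all $-R\le u\le v\le R$ and $z\in\mathbb R^d$. An increasing function plays a similar role in the pathwise uniqueness theorems of Nakao [17] and Le Gall [14] for forward equations.

**Theorem 5.1.** *Let $g$ satisfy (H1)–(H3). If $\Lambda_{R,c}$ is an Osgood rate for all $R,c>0$, then (a)–(c) of Theorem 4.1 hold. The converse is true if $g(y,z)=o(|z|^2)$ as $|z|\to\infty$, for each $y$.*

*Proof.* Fix $R$. By (H3) and (2.1), there is $C_1=C_1(g,R)$ such that
$$
\Big|\frac{g(y,pz)}p-\frac{g(y,p'z)}{p'}\Big|\le C_1|p-p'|\langle z\rangle^2,\qquad|y|\le R,\ \ p,p'\in[1/2,2]. \tag{5.2}
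$$

**Step 1.** We prove sufficiency. Let (5.1) hold, with $F(-R)=0$. Solve
$$
w'=2F+2C_1w,\qquad w(-R)=0,
$$
and put $\sigma:=1-w$. If $c$ is small in terms of $R$ and $C_1$, then $0\le w\le1/2$ and $0\le w'\le1$, so $\sigma\in\Sigma_{R,2}$.

Let $\Delta$ denote the increment from $u$ to $v$. Apply (5.2) at $y=v$, and (5.1) with $\sigma(u)z$ in place of $z$. Since $\frac12\Delta\sigma'=-\Delta F-C_1\Delta w$, we get
$$
\begin{aligned}
g^\sigma(v,z)-g^\sigma(u,z)&\le C_1\Delta w\,\langle z\rangle^2+2\lambda(v-u)+\Delta F\,|z|^2+2r\langle z\rangle^2-(\Delta F+C_1\Delta w)|z|^2\\
&\le(2\lambda+C_1)(v-u)+2r\langle z\rangle^2 .
\end{aligned}
$$
Hence $\lambda_{R,2}(2r)\le(2+C_1)\Lambda_{R,c}(r)$, and (O) follows.

**Step 2.** We prove necessity. Now $g$ itself satisfies (N). By Step 1 of the proof of Theorem 4.1, (a) excludes collisions. Apply Proposition 3.3 with $J'=[-R-D,R+D]$, where $D\ge4R$.

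The function $\sigma=\sigma_n$ is positive and concave on $J'$, so $|\sigma'|\le\sigma/D$ on $[-R,R]$. For $-R\le u\le v\le R$, the ratio $p:=\sigma(v)/\sigma(u)$ therefore lies in $[1/2,2]$, and $|p-1|\le2(v-u)/D$.

Use (3.6) at $z/\sigma(u)$ and multiply by $\sigma(u)$. This gives
$$
\frac{g(v,pz)}p-g(u,z)\le\frac C{\tau_n}(v-u)+\frac{\sigma'(u)-\sigma'(v)}{2\sigma(u)}|z|^2+C2^{-\gamma_0n}\langle z\rangle^2 .
$$
By (5.2) and the bound $2\sigma(u)\ge\sigma(0)$, inequality (5.1) holds with
$$
\lambda=\frac C{\tau_n},\qquad r=C2^{-\gamma_0n},\qquad F(y):=\frac{2C_1y}D-\frac{\sigma'(y)}{\sigma(0)} .
$$
The function $F$ is continuous and nondecreasing, and $F(R)-F(-R)\le4(C_1R+1)/D$. This is at most $c$ for large $D$. Since $\sum_n\tau_n=\infty$, Lemma 2.2 shows that $\Lambda_{R,c}$ is an Osgood rate. ∎

For generators of product form, the rate can be computed.

**Theorem 5.2.** *Let $g(y,z)=f(y)|z|^\alpha$, where $0<\alpha<2$ and $f$ is locally Hölder continuous. Put*
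$$
\omega_R(r):=\sup_{0\le s\le r}\big\|(f(\cdot+s)-f)^+\big\|_{L^{2/\alpha}(-R,R)} .
$$
*Then BSDE $(\xi,g)$ has a unique bounded solution for every bounded $\xi$ iff*
$$
\int_0^1\frac{{\rm d}r}{r\big[1+(\omega_R(r)/r)^{2/(2-\alpha)}\big]}=+\infty\qquad\text{for each }R>0. \tag{5.3}
$$
*The same holds for $g(y,z)=b(y)\cdot z$ with $b$ locally Hölder continuous, taking $\alpha=1$ and replacing $(f(\cdot+s)-f)^+$ by $|b(\cdot+s)-b|$.*

*Proof.* Both directions of Theorem 5.1 apply. Let $q:=2/\alpha$ and $q':=q/(q-1)=2/(2-\alpha)$.

Assume (5.3). For $0<\ell\le1$, let $f_\ell(y):=\ell^{-1}\int_0^\ell f(y+s)\,{\rm d}s$ and $m:=(f_\ell')^+$. On $[-R,R]$ we have $|f-f_\ell|\le C\ell^\gamma$ and $\|m\|_{L^q}\le\omega_R(\ell)/\ell$. Moreover
$$
m|z|^\alpha\le\lambda+\lambda^{1-q}m^q|z|^2 .
$$
So (5.1) holds with $F(y):=\lambda^{1-q}\int_{-R}^ym^q$ and $r=C\ell^\gamma$. The total increment of $F$ is at most $c$ once $\lambda\ge c^{-1/(q-1)}(\omega_R(\ell)/\ell)^{q'}$. Thus
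$$
\Lambda_{R,c}(C\ell^\gamma)\le C\big[1+(\omega_R(\ell)/\ell)^{q'}\big],
$$
and $\Lambda_{R,c}$ is an Osgood rate by Lemma 2.2.

Conversely, assume uniqueness, so that $\Lambda_{R+1,1}$ is an Osgood rate. Let $0\le s\le r\le1$ and $\lambda:=2\Lambda_{R+1,1}(r)$, and take a corresponding function $F$. For $|y|\le R$, let $\Delta$ denote the increment from $y$ to $y+s$. By (5.1),
$$
\Delta f\,|z|^\alpha\le2\lambda r+(\Delta F+r)|z|^2 .
$$
Choosing $|z|^2=\lambda r/(\Delta F+r)$ gives
$$
\big((\Delta f)^+\big)^q\le3^q(\lambda r)^{q-1}(\Delta F+r).
$$
Since $\int_{-R}^R\Delta F\,{\rm d}y\le r$, we obtain $(\omega_R(r)/r)^{q'}\le C\Lambda_{R+1,1}(r)$. This proves (5.3).

For $b(y)\cdot z$, take $m=|b_\ell'|$ in the first part, and take $z$ in the direction of $\Delta b$ in the second. ∎

## 6. Examples and remarks

Below, "uniqueness" means statement (a) of Theorem 4.1.

**Example 6.1.** Let $g(y,z)=1+\sqrt{|y|}$. The equation $\dot y=-g(y,0)$ is uniquely solvable in both time directions, because its coefficient never vanishes. However, $g(s,0)-g(0,0)=\sqrt s$ for $s>0$. By Corollary 4.2(ii), on every horizon there is a bounded terminal value with more than one bounded solution.

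**Example 6.2.** Condition (5.3) holds for every $f\in W^{1,2/\alpha}_{\rm loc}(\mathbb R)$, since then $\omega_R(r)\le Cr$. Now let
$$
g(y,z)=(y^+)^\beta|z|^\alpha,\qquad0<\beta<1,\quad0<\alpha<2 .
$$
None of these generators is locally one-sided Osgood. With $q=2/\alpha$ we have, as $r\to0$,
$$
\omega_R(r)^q\asymp r^{\beta q+1}+r^q\int_r^Ry^{(\beta-1)q}\,{\rm d}y .
$$
Hence $(\omega_R(r)/r)^{2/(2-\alpha)}$ is bounded if $2\beta+\alpha>2$, and it grows like a negative power of $r$ if $2\beta+\alpha<2$. On the critical line it is of order $(\ln\frac1r)^{\alpha/(2-\alpha)}$. By Theorem 5.2, uniqueness holds iff
$$
2\beta+\alpha>2,\qquad\text{or}\qquad2\beta+\alpha=2\ \text{ and }\ \alpha\le1 .
$$
In particular it holds for $\sqrt{y^+}\,|z|$, and it fails for $(y^+)^\beta|z|$ with $\beta<1/2$.

**Example 6.3.** Let $g=g^1+g^2$, where
$$
g^1(y,z)=\sqrt{y^+}\,|z|,\qquad g^2(z)=\sqrt{\big||z|-1\big|}.
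$$
Uniqueness holds for $g^1$ by Example 6.2, and for $g^2$ by Corollary 4.2. We show that it fails for $g$.

Suppose that it holds. Then Proposition 3.3 applies to $g$ with $J'=[-2,2]$. Since $\sum_n\tau_n=\infty$, there are arbitrarily large $n$ with $\tau_n\ge n^{-2}$. For such $n$, write $\sigma=\sigma_n$ and take $|z|=1/\sigma(u)$ in (3.6). We get
$$
\sqrt{v^+}-\sqrt{u^+}+|\sigma(v)-\sigma(u)|^{1/2}\le C\big[n^2(v-u)+\sigma'(u)-\sigma'(v)+2^{-\gamma_0n}\big]. \tag{6.1}
$$
The choice $u=0$, $v=n^{-6}$ gives $\sigma'(0)-\sigma'(n^{-6})\ge2n^{-4}$ for large $n$. By concavity, either $\sigma'\ge n^{-4}$ on $[-1,0]$, or $\sigma'\le-n^{-4}$ on $[1,2]$.

Divide that interval into $n^{10}$ equal parts and sum (6.1) over them. The result is
$$
n^3\le C\big(n^2+1+n^{10}2^{-\gamma_0n}\big),
$$
which is false for large $n$.

**Remark 6.4.** We close with some comments on the scope of the results.

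1) Condition (O) does not involve $T$. Hence uniqueness on one horizon implies uniqueness on all horizons.

2) A bounded solution of BSDE $(\xi,g)$ is an $L^p$ solution for every $p\ge1$. So (O) is also necessary for uniqueness of $L^1$ solutions. In particular, under (H1) and (H2), the one-sided Osgood condition of [9] cannot be weakened locally at $z=0$.

3) If both barriers are bounded, then every solution of the DRBSDE is bounded, and (O) gives uniqueness of its $L^1$ solution. We make no claim that (O) suffices for unbounded solutions, or in the presence of the additional term ${\rm d}V$ considered in [9].

4) The proof of Proposition 3.1 does not use (H1)(i). It applies unchanged to a random generator $g(\omega,t,y,z)$ for which (H1)(ii), the bound $|g|\le C\langle z\rangle^2$ on compact intervals, and (2.2) hold uniformly in $(\omega,t)$, with deterministic $\sigma$. The proof of necessity uses both the Hölder continuity of $g$ and its independence of $(\omega,t)$.
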